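\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Line bundles of extremal degree and beyond]{on the Hilbert function of line bundles of extremal degree and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved that on a general curve of genus $g$, a general line bundle of extremal degree (Clifford index about $g/2$) is projectively normal. We treat all line bundles, in almost twice the range. For every line bundle of degree greater than $g$ and Clifford index at most $g-\sqrt{6g}$, the failure of projective normality is carried by one small secant divisor. If the bundle is base point free, this divisor determines the whole Hilbert function. In extremal degree we list all the line bundles that are not projectively normal.
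\end{abstract}

\maketitle

\section{introduction.}

Let $L$ be a line bundle of degree $d$ with $h^0(L)=r+1$ on a smooth complex projective curve $C$ of genus $g$. The most basic information about the equations of the image of $C$ in $\mathbb{P}^r$ is its Hilbert function, that is, the sequence of ranks of the maps
\[
\mu^k:\Sym^kH^0(C,L)\longrightarrow H^0(C,L^k).
\]
We call $L$ projectively normal if it is very ample and every $\mu^k$ is surjective. When both $C$ and the linear series are general, these maps have maximal rank by Larson's theorem \cite{La} (see also \cite{JP} for $k=2$). Much less is known if $C$ is general and $L$ is arbitrary. For small values of $\rho=g-(r+1)(g-d+r)$, Aprodu and Farkas \cite{AF} proposed the following.

\begin{conjecture}\label{smrc}
(Strong maximal rank conjecture) Let $C$ be general, $0\le\rho<r-2$ and $k\ge2$. The locus of $g^r_d$'s on $C$ for which $\mu^k$ is not of maximal rank has dimension $\rho-1-|\binom{r+k}{k}-(kd-g+1)|$, and is empty if this number is negative.
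\end{conjecture}

Some cases are proved in \cite{FJP13} and \cite{FJP22}; see \cite{R} and \cite{Li} for recent progress. The bound on $\rho$ serves to exclude series with exceptional secants, about which the conjecture says nothing.

A result with no restriction on $\rho$ is due to Green and Lazarsfeld \cite{GL}. Write $\Cliff(L)=d-2r$. They show that every very ample $L$ with $\Cliff(L)<\Cliff(C)$ is projectively normal. On a general curve $\Cliff(C)=\lfloor\frac{g-1}{2}\rfloor$. The first line bundles left out are those of \emph{extremal degree}, meaning $\Cliff(L)=\Cliff(C)$, and among them are very ample bundles that are not projectively normal. Wang \cite{W} proved that on a general curve of genus $g\ge10$, $g\ne11$, a \emph{general} line bundle of extremal degree is projectively normal.

Our aim is to decide the question for every line bundle, and for Clifford index up to almost $g$. Put
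\[
n(L)=h^0(L)+h^1(L)=g+1-\Cliff(L).
\]
For an effective divisor $D$, let $t(D)=h^0(L)-h^0(L(-D))$ and let
\[
\mu^k_D:\Sym^kH^0(C,L)\longrightarrow H^0(L^k|_D)
\]
be $\mu^k$ followed by restriction. We call $D$ \emph{critical} if
\[
2t(D)\le\deg D\le d-g.
\]
The zero divisor is allowed. The first other examples are a base point, a pair of points not separated by $L$, four collinear points, and six coplanar points.

\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g\ge7$. Let $L$ be any line bundle of degree $d>g$ on $C$ such that $n=n(L)$ satisfies
\begin{equation}\label{range}
n(n+1)>6g-6.
\end{equation}
This holds whenever $\Cliff(L)\le g+1-\sqrt{6g}$. Then:
\begin{enumerate}
\item[(1)] $L$ is projectively normal if and only if $\mu^2_D$ is surjective for every critical divisor $D$.
\item[(2)] There is a smallest critical divisor $D_L$ for which restriction gives an isomorphism $\Coker(\mu^2)\cong\Coker(\mu^2_{D_L})$. Its degree is less than $4g/n$.
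\item[(3)] If $L$ is base point free, then $\Coker(\mu^k)\cong\Coker(\mu^k_{D_L})$ for all $k\ge2$. Thus
\[
\rk\mu^k=kd-g+1-\deg D_L+\rk\mu^k_{D_L}.
\]
\end{enumerate}
\end{theorem}

In extremal degree the answer can be made explicit, in all the genera considered by Wang.

\begin{theorem}\label{extremal}
Let $C$ be a general curve of genus $g\ge10$, $g\ne11$, and let $L$ be any line bundle of extremal degree with $r\ge3$. Then $L$ fails to be projectively normal if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is not very ample.
\item[(b)] $L=K_C\otimes A^{-1}(D)$, where $A$ is a pencil of the minimal degree $\lfloor\frac{g+3}{2}\rfloor$ and $D$ is an effective divisor of degree $4$.
\item[(c)] $g=13$, and $L$ is a quotient of a stable rank two bundle with canonical determinant and eight sections.
\end{enumerate}
Suppose $g\ne13$. If $h^1(L)=2$, then $L$ is always projectively normal. If $h^1(L)=1$, it is so as soon as it is very ample. Very ample bundles of type (b) exist, and for each of them $\mu^2$ has corank one and $\mu^k$ is surjective for $k\ge3$.
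\end{theorem}

The examples (b) go back to \cite{GL}. By \cite{FJP13}, there are exactly three rank two bundles as in (c). Theorem \ref{main} also bounds the size of the exceptional locus, whatever the value of $\rho$.

\begin{corollary}\label{codim}
Let $C$ be a general curve of genus $g\ge7$. Suppose $r\ge3$, $0<d-g\le r$, and $n=g+1-d+2r$ satisfies (\ref{range}). Among line bundles of degree $d$ with $h^0=r+1$, those which are not projectively normal form a locus of dimension at most $\rho-(r-2)$. The very ample ones among them form a locus of dimension at most $\rho-(2r-6)$. In particular, the loci in conjecture \ref{smrc} are empty in this range.
\end{corollary}

The proofs rest on the invariant
\[
\nu(C)=\max\{h^0(E)\ |\ E\text{ semistable of rank two},\ \det E=K_C\}.
\]
Green and Lazarsfeld attach to a functional on $\Coker(\mu^2)$ a rank two bundle with $n(L)$ sections, and read off a secant divisor from a subbundle of large degree. The link with rank two Brill-Noether theory was developed in \cite{V}, \cite{FO} and \cite{CGZ}. We use it as follows. If $n(L)>\nu(C)$, all these bundles are unstable, so each has a canonical subbundle. We show that the resulting divisor does not vary with the general functional, and that it controls all higher degrees as well. Call $C$ \emph{Brill-Noether general} if $h^0(M)h^1(M)\le g$ for every line bundle $M$. A general curve has this property \cite{GH}.

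\begin{theorem}\label{method}
Let $L$ be a line bundle of degree $d>g$ with $n(L)>\nu(C)$ on any curve $C$ of genus $g\ge2$. Then conclusion (1) of theorem \ref{main} holds. If $C$ is Brill-Noether general and $g\ge7$, so do (2) and (3).
\end{theorem}

We use three bounds on $\nu(C)$. The range (\ref{range}) comes from a theorem of Teixidor i Bigas \cite{T}, which we quote. The other two bounds are proved here and do not depend on \cite{T}. The first uses nodal curves on $K3$ surfaces and gives theorem \ref{extremal}. The second holds on every curve and involves the hyperbolic systole. On a general curve it yields the conclusions of theorem \ref{main} for $\Cliff(L)\le g-cg/\log g$, where $c$ is an absolute constant.

The term $\sqrt{6g}$ has the right order of growth, since the conclusions fail for some bundles with $n(L)^2=9g/2$. The statement one would most like is that they hold whenever $\binom{r+2}{2}-(2d-g+1)\ge\rho$, the range in which a dimension count predicts no other source of failure. For nonspecial bundles this would replace $\sqrt{6g}$ by about $\sqrt{4g}$. We do not prove this.

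The sections are arranged in the following way.

Section $2$ recalls the construction of Green and Lazarsfeld.

Section $3$ constructs $D_L$ and proves theorem \ref{method}.

Section $4$ deduces theorems \ref{main} and \ref{extremal} and corollary \ref{codim}.

Section $5$ contains the bounds on $\nu(C)$, and the appendix contains the example with $n(L)^2=9g/2$.

\section{extensions and the cokernel of the multiplication map}

In this section and the next, $L$ has degree $d>g$ and $K=K_C$. We say that a functional $\xi\in H^0(L^2)^*$ is \emph{supported on} an effective divisor $D$ if it vanishes on $H^0(L^2(-D))$.

\begin{lemma}\label{support}
Let $D$ and $D'$ be effective divisors of degree at most $d-g$.
\begin{enumerate}
\item[(1)] For $k\ge2$, restriction induces a surjection $\Coker(\mu^k)\to\Coker(\mu^k_D)$. It is an isomorphism if and only if $H^0(L^k(-D))\subset\Im(\mu^k)$.
\item[(2)] If $\xi$ is supported on $D$ and on $D'$, it is supported on $\min(D,D')$.
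\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $L^k(-D)$ has degree at least $2g$. So $H^0(L^k)\to H^0(L^k|_D)$ is onto with kernel $H^0(L^k(-D))$, which gives (1). For (2), use the exact sequence
\[
0\to L^2(-\max(D,D'))\to L^2(-D)\oplus L^2(-D')\to L^2(-\min(D,D'))\to0.
\]
Its first term has degree at least $2g$, so it is exact on global sections.
\end{proof}

Let $\Xi=\Coker(\mu^2)^*\subset H^0(L^2)^*$. By Serre duality, $H^0(L^2)^*=\Ext^1(L,K\otimes L^{-1})$. So each $\xi\in H^0(L^2)^*$ defines an extension
\begin{equation}\label{ext}
0\longrightarrow K\otimes L^{-1}\longrightarrow E_\xi\longrightarrow L\longrightarrow0,\qquad\det E_\xi=K.
\end{equation}
Up to sign, the coboundary $H^0(L)\to H^1(K\otimes L^{-1})=H^0(L)^*$ is the symmetric form $\xi\circ\mu^2$. Therefore
\begin{equation}\label{lift}
\xi\in\Xi\quad\Longleftrightarrow\quad h^0(E_\xi)=n(L).
\end{equation}
The next lemma is the argument of \cite{GL}, applied to a destabilizing subbundle.

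\begin{lemma}\label{unstable}
Let $0\ne\xi\in\Xi$, and suppose $E_\xi$ is not semistable. Then there is a nonzero critical divisor $D_\xi$ with the following property: $\xi$ is supported on an effective divisor $D$ of degree at most $d-g$ if and only if $D\ge D_\xi$. The map $\mu^2_{D_\xi}$ is not surjective.
\end{lemma}

\begin{proof}
The pull-back map $\Ext^1(L,K\otimes L^{-1})\to\Ext^1(L(-D),K\otimes L^{-1})$ is dual to the inclusion $H^0(L^2(-D))\subset H^0(L^2)$. Hence $\xi$ is supported on $D$ exactly when $L(-D)\to L$ lifts to $E_\xi$.

Let $B\subset E_\xi$ be a line subbundle of maximal degree. Then $\deg B\ge g>\deg(K\otimes L^{-1})$, so the map $B\to L$ is nonzero. Thus $B=L(-D_\xi)$ for an effective divisor $D_\xi$ of degree at most $d-g$. The functional $\xi$ is supported on $D_\xi$, which is therefore nonzero. By the choice of $B$, it is supported on no divisor of smaller degree. Lemma \ref{support}(2) now gives the stated property.

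The quotient $E_\xi/B$ is $K\otimes B^{-1}$. By (\ref{lift}) and Riemann-Roch,
\[
n(L)=h^0(E_\xi)\le h^0(B)+h^1(B)=n(L)+\deg D_\xi-2t(D_\xi).
\]
So $D_\xi$ is critical. Finally, $\xi$ descends to a nonzero functional on $H^0(L^2|_{D_\xi})$ which vanishes on the image of $\mu^2_{D_\xi}$.
\end{proof}

\section{a distinguished divisor}

We first check that critical divisors are too small to move.

\begin{lemma}\label{small}
Let $C$ be Brill-Noether general of genus $g\ge7$, and let $D$ be a critical divisor of degree $e$. Put $a=h^0(L(-D))$ and $b=h^1(L(-D))$. Then
\begin{equation}\label{ab}
a>b,\qquad a+b\ge n(L),\qquad ab\le g,\qquad b=h^1(L)+e-t(D)\ge e/2.
\end{equation}
Moreover $e<4g/n(L)$ and $h^0(\OO_C(D))=1$.
\end{lemma}

\begin{proof}
Riemann-Roch gives the formula for $b$, as well as $a-b=d-e+1-g$ and $a+b=n(L)+e-2t(D)$. So (\ref{ab}) follows from the definitions. Since $a>n(L)/2$, we get $e\le2b\le2g/a<4g/n(L)$.

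Suppose $h^0(\OO_C(D))\ge2$. Then $h^1(\OO_C(D))\ge g+1-e$, so $2(g+1-e)\le g$. Hence $g+2\le2e\le4b$. If $b\le2$, this contradicts $g\ge7$. If $b\ge3$, it contradicts $g\ge ab\ge4b$.
\end{proof}

\begin{prop}\label{single}
Let $C$ be Brill-Noether general of genus $g\ge7$, and suppose $n(L)>\nu(C)$. Then there is a smallest critical divisor $D_L$ such that $H^0(L^2(-D_L))\subset\Im(\mu^2)$.
\end{prop}

\begin{proof}
The inclusion says that every $\xi\in\Xi$ is supported on $D_L$. If $\Xi=0$, take $D_L=0$. Otherwise let $P$ be the projective space of lines in $\Xi$. By (\ref{lift}) and the hypothesis, lemma \ref{unstable} applies to every point of $P$.

For $e\le d-g$, the spaces $H^0(L^2(-D))$ form a subbundle of the trivial bundle with fiber $H^0(L^2)$ over the symmetric product $C_e$. Therefore
\[
I_e=\{([\xi],D)\in P\times C_e\ |\ \xi\text{ is supported on }D\}
\]
is closed. So is its image in $P$, which is the set where $\deg D_\xi\le e$.

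Now let $e$ be the largest value of $\deg D_\xi$. It is attained on a dense open set $U\subset P$. For $[\xi]\in U$, the fiber of $I_e$ over $[\xi]$ is the single point $D_\xi$. Since we are in characteristic zero, the component $I$ of $I_e$ which maps onto $P$ is birational to $P$. Hence the natural map $I\to\Pic^e(C)$ is constant. The divisors $D_\xi$ with $[\xi]\in U$ are thus linearly equivalent, and by lemma \ref{small} they are all equal. Call this divisor $D_L$.

Since $U$ spans $\Xi$, every element of $\Xi$ is supported on $D_L$. Any other critical divisor with this property contains $D_L$, by lemma \ref{unstable} applied to a point of $U$.
\end{proof}

To pass to higher degrees we use theorem $(4.e.1)$ of \cite{Gr}. It states that if $L$ is base point free and $M$ is a line bundle with $h^1(M\otimes L^{-1})\le h^0(L)-2$, then $H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$ is surjective.

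\begin{lemma}\label{higher}
Let $L$ be base point free, and let $D$ be an effective divisor of degree at most $d-g$ with $H^0(L^2(-D))\subset\Im(\mu^2)$. Then $H^0(L^k(-D))\subset\Im(\mu^k)$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By induction, it is enough to apply Green's theorem to $M=L^k(-D)$ for each $k\ge2$. If $k\ge3$, then $h^1(M\otimes L^{-1})=0$, while $h^0(L)\ge2$. If $k=2$, then
\[
h^1(L(-D))=h^0(L)-1-t(D)-(d-g-\deg D).
\]
This is at most $h^0(L)-2$, because $t(D)\ge1$ if $D\ne0$, and $d-g\ge1$ if $D=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{method}]
If $L$ is projectively normal, then $\mu^2_D$ is surjective for all critical $D$ by lemma \ref{support}(1). Conversely, suppose all these maps are surjective. A base point $p$ would be a critical divisor with $\mu^2_p=0$, so $L$ is base point free. By (\ref{lift}), the hypothesis $n(L)>\nu(C)$ and lemma \ref{unstable}, we have $\Xi=0$. Lemma \ref{higher} with $D=0$ then shows that every $\mu^k$ is surjective. An ample line bundle with this property is very ample. This proves (1).

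Part (2) follows from proposition \ref{single} and lemmas \ref{support}(1) and \ref{small}. Part (3) follows from lemmas \ref{higher} and \ref{support}(1).
\end{proof}

\section{proof of the main theorem}

We use two facts from section $5$. For a general curve of genus $g\ge7$, proposition \ref{petri} gives $\nu(C)(\nu(C)+1)\le6g-6$. For a general curve of genus $10$, $12$ or at least $14$, corollary \ref{half} gives $\nu(C)\le\lfloor g/2\rfloor+1$.

\subsection{The range (\ref{range})}
By the first fact, (\ref{range}) implies $n(L)>\nu(C)$. So theorem \ref{main} follows from theorem \ref{method}.

For corollary \ref{codim} we need theorem $0.1$ of \cite{F}, in the following case. Let $C$ be general and $1\le t\le r$. Consider the $g^r_d$'s on which some effective divisor of degree $2t$ imposes at most $t$ conditions. They form a locus of dimension at most $\rho-t(r-1-t)$, which is empty if this number is negative.

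\begin{proof}[Proof of corollary \ref{codim}]
The case $t=1$ bounds the dimension of the locus of bundles that are not very ample by $\rho-(r-2)$.

Let $L$ be very ample and not projectively normal. By theorem \ref{main}, it has a nonzero critical divisor $D$. Put $t=t(D)$. Then $t\ge1$, so $\deg D\ge2$, and very ampleness forces $t\ge2$. We also have $2t\le d-g\le r$. A subdivisor of $D$ of degree $2t$ imposes at most $t$ conditions, and
\[
t(r-1-t)-(2r-6)=(t-2)(r-3-t)\ge0,
\]
since $r\ge2t\ge t+3$ when $t\ge3$. So these bundles form a locus of dimension at most $\rho-(2r-6)$. They occur only if $r\ge4$, and then $2r-6\ge r-2$.

Finally, if $\rho<r-2$, every $g^r_d$ on $C$ is complete by the Brill-Noether theorem. This gives the last assertion.
\end{proof}

\subsection{Extremal degree}
We now prove theorem \ref{extremal}. Put $l=\lfloor g/2\rfloor$, so that $n(L)=l+2$. In our genera $3(l-1)>g$. If integers $a,b\ge3$ satisfy $a+b\ge l+2$, then $ab\ge3(a+b)-9>g$. Therefore
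\begin{equation}\label{two}
n(M)\ge l+2\quad\Longrightarrow\quad\min(h^0(M),h^1(M))\le2
\end{equation}
for every line bundle $M$ on $C$. Taking $M=L$ gives $h^1(L)\le2$ and $h^0(L)\ge l\ge5$, so $d>g$. Taking $M=L(-D)$ with $D$ critical, and using (\ref{ab}), gives
\begin{equation}\label{list}
h^1(L)+\deg D-t(D)\le2.
\end{equation}

\begin{lemma}\label{four}
If $L$ is very ample and $D$ is a nonzero critical divisor, then $h^1(L)=0$, $\deg D=4$, $t(D)=2$, and $L$ is of type (b). Conversely, a bundle of extremal degree and of type (b) is not projectively normal.
\end{lemma}

\begin{proof}
As above, very ampleness gives $\deg D-t(D)\ge t(D)\ge2$. The three equalities now follow from (\ref{list}). The bundle $A=K\otimes L^{-1}(D)$ has two sections, and $\Cliff(A)=\Cliff(L(-D))=\Cliff(L)$. So $\deg A=\lfloor\frac{g+3}{2}\rfloor$.

Conversely, let $L$ be of extremal degree and of type (b). Then $\Cliff(L(-D))=\Cliff(A)=\Cliff(L)$, so $t(D)=2$. Since $\deg L(-D)\ge g$, the divisor $D$ is critical. The map $\mu^2_D$ has rank at most $3$, so $\mu^2$ is not surjective by lemma \ref{support}(1).
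\end{proof}

\begin{proof}[Proof of theorem \ref{extremal}]
Bundles of type (a) or (b) are not projectively normal. In case (c), the rank two bundle is a nonsplit extension (\ref{ext}) with $8=n(L)$ sections, so $\Xi\ne0$ by (\ref{lift}).

Conversely, let $L$ be very ample and not projectively normal. By lemma \ref{higher} with $D=0$, there is a nonzero $\xi\in\Xi$. If $E_\xi$ is not semistable, then $L$ is of type (b) by lemmas \ref{unstable} and \ref{four}. If $E_\xi$ is semistable, then $\nu(C)\ge l+2$, so $g=13$. In that genus a line bundle of degree $12$ has at most $3$ sections. As $h^0(E_\xi)=8$, the bundle $E_\xi$ must be stable, and we are in case (c).

From now on let $g\ne13$. If $h^1(L)=2$, then (\ref{list}) shows that there is no nonzero critical divisor, so $L$ is projectively normal by theorem \ref{method}. If $L$ is very ample and not projectively normal, then $D_L\ne0$ by theorem \ref{method}. By lemma \ref{four}, $h^1(L)=0$ and $D_L$ is a subscheme of length $4$ of a line. So $\mu^k_{D_L}$ has rank $\min(k+1,4)$, and theorem \ref{method} gives the stated coranks.

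It remains to produce very ample bundles of type (b). Fix a minimal pencil $A$, so that $h^1(A)=l$. For every $Z\in C_2$ we have $h^0(A(Z))=2$; otherwise $h^0(A(Z))\ge3$ and $h^1(A(Z))\ge l-1$, against (\ref{two}). The members of all the pencils $|A(Z)|$ therefore form a family of dimension at most $3$, and a general $D\in C_4$ is contained in none of them. For $L=K\otimes A^{-1}(D)$ this says that $h^1(L(-Z))=0$ for all $Z\in C_2$. Thus $L$ is very ample and nonspecial, and $n(L)=\chi(L)=l+2$.
\end{proof}

\section{some facts about rank two bundles on general curves}

This section is independent of the previous ones. We begin with the theorem of Teixidor i Bigas.

\begin{theorem}\label{teixidor}
(\cite{T}, theorem $1.1$) Let $C$ be a general curve and $E$ a stable rank two bundle on $C$ with canonical determinant. Then the map $\Sym^2H^0(E)\to H^0(\Sym^2E)$ is injective.
\end{theorem}

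\begin{prop}\label{petri}
A general curve of genus $g\ge7$ has $\nu(C)(\nu(C)+1)\le6g-6$.
\end{prop}

\begin{proof}
Let $E$ be semistable with $\det E=K$, and put $N=h^0(E)$. If $E$ is stable, then $h^0(\Sym^2E)=3g-3$ and theorem \ref{teixidor} applies. If not, $E$ is an extension of two line bundles of degree $g-1$, each with at most $\sqrt g$ sections. Then $N(N+1)\le4g+2\sqrt g\le6g-6$.
\end{proof}

For the other two bounds, note that the condition $\nu(C)\ge m$ is closed in $\mathcal{M}_g$. It is constructible because semistable bundles form a bounded family. It is stable under specialization by Langton's theorem \cite{Lan} and the semicontinuity of $h^0$. So an upper bound on one smooth curve holds on the general curve.

Bakker and Farkas \cite{BF} proved Mercat's conjecture in rank two for general curves, which gives $\nu(C)\le\lfloor g/2\rfloor+2$. We need one less. Smooth curves on $K3$ surfaces cannot show this, because of the bundles in \cite{V}. We therefore apply Lazarsfeld's method \cite{Lz} to nodal curves.

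\begin{prop}\label{nodal}
Let $g\ge3$, $\delta\ge0$ and $m$ be integers with
\[
2(m-2)>g-\delta\qquad\text{and}\qquad3(m-3)>g+\delta.
\]
Then $\nu(C)<m$ for a general curve $C$ of genus $g$.
\end{prop}

\begin{proof}
Put $p=g+\delta$. Let $S$ be a very general $K3$ surface with $\Pic(S)=\mathbb{Z}H$ and $H^2=2p-2$. By \cite{Ch}, there is an irreducible curve $\Gamma\in|H|$ whose only singularities are $\delta$ nodes. Let $\phi:C\to S$ be its normalization, so that $C$ has genus $g$. Suppose $E$ is a semistable rank two bundle on $C$ with canonical determinant, and that $V=H^0(E)$ has dimension $N\ge m$. Then
\begin{equation}\label{Np}
3(N-3)>p.
\end{equation}

We use two standard facts. First, a subsheaf of $V\otimes\OO_S$ has $c_1\le0$, and a saturated one with $c_1=0$ is $W\otimes\OO_S$ for a subspace $W\subset V$. Second, put $u(F)=\chi(F)-\rk F$ for a sheaf $F$ on $S$. This is additive, and $u(\OO_S)=1$. If $F$ is torsion free and slope stable with $c_1(F)=jH$, then $\chi(F,F)\le2$, which reads (see \cite{Mu})
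\begin{equation}\label{mukai}
\rk F\cdot u(F)\le j^2(p-1)+1.
\end{equation}

Let $F$ and $G$ be the kernel and the image of $V\otimes\OO_S\to\phi_*E$. The sheaf $G$ is pure of dimension one.

\smallskip
\emph{Step 1. Every nonzero subsheaf of $F$ has $c_1\le-H$.} A nonzero subsheaf with $c_1=0$ has finite colength in some $W\otimes\OO_S$ with $W\ne0$. The image of $W\otimes\OO_S$ in $G$ then has finite length, so it is zero. This is absurd, since $W\subset H^0(E)$. It follows that every subsheaf of $F$ with $c_1=-H$ is slope stable.

\smallskip
\emph{Step 2. A subspace $W\subset V$ of dimension $w\ge N-2$ generates $E$ generically.} Otherwise the image $G_W$ of $W\otimes\OO_S$ has finite colength in $\phi_*B$ for a line subbundle $B\subset E$. By semistability, $\chi(G_W)\le\chi(B)\le0$. The kernel of $W\otimes\OO_S\to G_W$ is then a subsheaf of $F$ with rank $w$, $c_1=-H$ and $u\ge w$. By step 1 and (\ref{mukai}), $w^2\le p$. This contradicts (\ref{Np}), since $(N-2)^2\ge3(N-3)$.

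\smallskip
\emph{Step 3. Destabilizing $F$.} By step 2, $G$ has finite colength in $\phi_*E$. Hence $c_1(F)=-2H$ and $u(F)=N-\chi(G)\ge N$. Since $N^2\ge12(N-3)>4p$, inequality (\ref{mukai}) shows that $F$ is not slope stable. By step 1, a destabilizing subsheaf has $c_1=-H$ and rank at least $N/2$.

Choose $F_1\subset F$ with $c_1=-H$ and of maximal rank $r_1$. By step 1 we may take it saturated in $F$. The quotient $F_2=F/F_1$ is torsion free, with $c_1=-H$ and rank $r_2$, where $1\le r_2\le r_1$. By step 1 and the maximality of $r_1$, it has no nonzero subsheaf with $c_1\ge0$. So $F_1$ and $F_2$ are both slope stable, and
\[
N\le u(F_1)+u(F_2)\le\frac p{r_1}+\frac p{r_2}=\frac{pN}{r_1r_2}.
\]
Thus $r_1r_2\le p<3(N-3)$, which forces $r_2\le2$.

\smallskip
\emph{Step 4. A rank two bundle on $S$.} Let $Q=(V\otimes\OO_S)/F_1$. Then $c_1(Q)=H$, and there is an exact sequence
\[
0\longrightarrow F_2\longrightarrow Q\longrightarrow G\longrightarrow0.
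\]
The torsion subsheaf $T$ of $Q$ injects into $G$. If $T\ne0$, then $c_1(T)\ge H$. The saturation of $F_1$ in $V\otimes\OO_S$ must then be $W\otimes\OO_S$ with $\dim W=r_1\ge N-2$, and $c_1(T)=H$. The image of $W\otimes\OO_S$ in $G$ is $T$, which has rank one along $\Gamma$. This contradicts step 2.

So $Q$ is torsion free, hence locally free at a general point of $\Gamma$. Since it surjects onto $G$, we get $r_2=2$. The sheaves $Q(-\Gamma)\subset F_2$ have the same rank and the same $c_1$. Therefore $Q^{**}\cong F_2^{**}(H)$ is a slope stable vector bundle.

\smallskip
\emph{Step 5. The contribution of the nodes.} Let $\lambda$ be the length of $Q^{**}/Q$. The sheaf $E'=\phi^*Q/\text{torsion}$ is a subsheaf of rank two both of $E$ and of $\phi^*Q^{**}$. These have degrees $2g-2$ and $2p-2$. So $\phi^*(Q^{**}/Q)=\phi^*Q^{**}/E'$ has length at least $2\delta$. It has length at most $2\lambda$, because the fibers of $\phi$ have length at most two. Hence $\lambda\ge\delta$.

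By (\ref{mukai}) and (\ref{Np}), $u(F_1)\le p/(N-2)<3$. Thus
\[
u(Q^{**})=N-u(F_1)+\lambda\ge N-2+\delta.
\]
Now (\ref{mukai}) for $Q^{**}$ gives $2(N-2+\delta)\le g+\delta$. This contradicts $2(m-2)>g-\delta$.
\end{proof}

\begin{corollary}\label{half}
A general curve of genus $g=10$, $g=12$ or $g\ge14$ has $\nu(C)\le\lfloor g/2\rfloor+1$.
\end{corollary}

\begin{proof}
Take $m=l+2$, with $\delta=1$ if $g=2l$ and $\delta=2$ if $g=2l+1$. The first inequality of proposition \ref{nodal} holds in both cases. The second holds for $l\ge5$ and for $l\ge7$ respectively.
\end{proof}

The last bound uses the hyperbolic metric. The idea of bounding a space of sections by means of large embedded discs comes from limit multiplicity estimates \cite{DW}.

\begin{prop}\label{systole}
Let $C$ be any curve of genus $g\ge2$, and let $\ell$ be the length of its shortest closed geodesic in the hyperbolic metric. Then
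\[
\nu(C)\le\frac{g-1}{\log\cosh(\ell/4)}.
\]
Consequently there is an absolute constant $c$ such that a general curve of genus $g$ has $\nu(C)\le cg/\log g$.
\end{prop}

\begin{proof}
Let $E$ be semistable with $\det E=K$. Passing to the associated graded bundle does not decrease $h^0$, so we may assume $E$ polystable. Fix a theta characteristic $\theta$. By \cite{NS}, $E=U\otimes\theta$ with $U$ a flat unitary bundle. Give $\theta$ the metric induced by the hyperbolic metric.

Let $x\in C$. Uniformize $C$ by the unit disc with metric $h|dz|$, where $h=2/(1-|z|^2)$, so that $0$ maps to $x$. The disc $\Delta=\{|z|<\tanh(\ell/4)\}$ has hyperbolic radius $\ell/2$, so it embeds in $C$. In a flat unitary frame, a section of $E$ is $\sigma=f\,dz^{1/2}$ with $f$ holomorphic and $\mathbb{C}^2$-valued, and $|\sigma|^2=|f|^2/h$. Since $|f|^2$ is subharmonic,
\[
\|\sigma\|_{L^2}^2\ge\int_\Delta|f|^2h\,dA\ge|f(0)|^2\int_\Delta h\,dA=8\pi\log\cosh(\ell/4)\,|\sigma(x)|^2,
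\]
where $dA$ is Euclidean area.

The function $\sum_i|\sigma_i|^2$ does not depend on the choice of an orthonormal basis $\{\sigma_i\}$ of $H^0(E)$. Choose one in which at most two members are nonzero at $x$. This gives $\sum_i|\sigma_i(x)|^2\le1/(4\pi\log\cosh(\ell/4))$. Integrating over $C$, which has area $4\pi(g-1)$, gives the first assertion.

By \cite{KS}, there is a constant $c'>0$ such that every sufficiently large genus has a curve with $\ell\ge c'\log g$. The second assertion follows.
\end{proof}

\section{appendix}

We show that the constant $6$ in (\ref{range}) cannot be lowered to $9/2$. Let $s\ge2$, and let $C$ be a general curve of genus $g=2s^2$. By the Brill-Noether theorem, $C$ carries a line bundle $L$ with $h^0(L)=2s$ and $h^1(L)=s$. It has degree $d=g+s-1$, and $n(L)^2=9s^2=9g/2$.

\begin{prop}
The bundle $L$ has no nonzero critical divisor, and it is not projectively normal.
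\end{prop}

\begin{proof}
The source of $\mu^2$ has dimension $2s^2+s$ and the target has dimension $2s^2+2s-1$. So $\mu^2$ is not surjective.

Suppose $D$ is critical of degree $e>0$, and put $t=t(D)$. Then $e-t\ge\max(t,1)$ and $s+e-t<2s$. Hence
\[
h^0(L(-D))\,h^1(L(-D))=(2s-t)(s+e-t)=g+2s(e-t)-t(s+e-t)>g,
\]
which is impossible on a general curve.
\end{proof}

\end{document}
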